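\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\bf P}}
\def\A{{\bf A}}
\def\M{{\bf M}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Fibers of Projections and a Matrix Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beheshti and Eisenbud showed that a finite scheme $Y$ occurring inside a fiber of the general projection of a smooth $n$-fold to $\P^{n+c}$ satisfies $\deg Y+\frac1c\deg\T_Y\le \frac nc+1$. We prove this by differentiating one matrix equation and counting dimensions. The same argument gives their extension to families of schemes and their bound on modules of deformations.
\end{abstract}

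\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, let $X\subset\P^r$ be a smooth projective $n$-fold over $k$, and fix $c\ge1$. Which finite schemes can lie in a fiber of a general linear projection $X\to\P^{n+c}$? The purpose of this note is to give a short proof of a necessary condition found by Beheshti and Eisenbud \cite{BE2}.

For curves and surfaces the answer is classical. In higher dimension the basic result is Mather's theorem that a general projection is transverse to every modular submanifold of a multi-jet space \cite{Mather}, which Alzati and Ottaviani carried over to algebraic geometry \cite{AO}. It implies that no fiber has more than $n/c+1$ points. By an argument of Lazarsfeld the degree of a fiber can be far larger, and Beheshti and Eisenbud found a substitute for the degree that does obey Mather's bound; see \cite{BE1} for both results. Since then Gruson and Peskine \cite{GP} have described projections from a point in detail, and Ran \cite{Ran} has reproved and extended their theorem by a cohomological method.

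The theorem that concerns us involves the tangent sheaf $\T_Y=\Hom(\Omega_Y,\O_Y)$ of a finite scheme $Y$. Its degree is the dimension of the vector space of $k$-derivations of $\O_Y$.

\begin{theorem}[{\cite[Theorem 1.1]{BE2}}]\label{main}
Fix a finite $k$-scheme $Y$. Suppose that a general linear projection $X\to\P^{n+c}$ has a fiber with a closed subscheme isomorphic to $Y$. Then
$$
\deg Y+\frac1c\deg\T_Y\le\frac nc+1 .
$$
\end{theorem}

For a surface projected to $\P^3$, for instance, the inequality allows only up to three reduced points, or the scheme $\Spec k[t]/(t^2)$ found at a pinch point. As in \cite{BE2}, the theorem has the following consequence.

\begin{corollary}[Mather]\label{corank}
If $q_1,\dots,q_s$ are distinct points in one fiber of a general projection $X\to\P^{n+c}$, and the projection has corank $d_i$ at $q_i$, then
$$
\sum_{i=1}^s\Big(1+d_i+\frac{d_i^2}{c}\Big)\le\frac nc+1 .
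$$
\end{corollary}

The proof of Theorem \ref{main} in \cite{BE2}, the only one we know in the literature, passes from the embeddings of $Y$ to a subvariety of a Grassmannian. The tangent space of that subvariety determines a subsheaf of the normal bundle of a linear space. The colength of the subsheaf is bounded by a cohomology computation together with a result on Hilbert functions from \cite{BE1}, and the bound is then transferred from the whole fiber back to $Y$.

We work instead with the affine cone over $X$. There a projection is a matrix $a$, an embedding of $Y$ is a vector $x$ of functions on $Y$, and $Y$ lies in a fiber when the vector $ax$ is constant. Differentiating this condition shows that a certain linear map is onto, and comparing the dimensions of its source and target gives the theorem. No jet spaces, Grassmannians, normal sheaves or cohomology enter. The one substantial fact used is generic smoothness.

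The underlying ideas have earlier sources. Varying a linear projection supplies only linear functions, and it was Mather \cite{Mather} who saw that a module structure makes up for this. Lemma \ref{generate} is an elementary form of his idea, and takes the place of \cite[Proposition 3.1]{BE1}. Equation (\ref{onto}) is an analogue on $Y$ of his condition for infinitesimal stability. The use of generic smoothness on an incidence correspondence, and the appearance of $\T_Y$ in a kernel, are as in \cite{BE2}. Our contribution is the direct route from these ideas to the inequality.

Section \ref{one} proves Theorem \ref{main} and its corollary. Sections \ref{families} and \ref{planes}, which are not needed for that proof, recover the two more general bounds of \cite{BE2} in the same way.

\section{Notation}

We put $N=n+c$ and write $z_0,\dots,z_r$ for the coordinates on $\P^r$. Let $C\subset\A^{r+1}$ be the affine cone over $X$. Away from its vertex it is smooth of dimension $n+1$. Let $\M$ be the space of $(N+1)\times(r+1)$ matrices over $k$. The rows of a general $a\in\M$ are linear forms with no common zero on $X$, and they define a general projection $\pi_a:X\to\P^N$.

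We regard a finite-dimensional $k$-algebra $A$ as an affine space over $k$. The subspace $k^s\subset A^s$ consists of the \emph{constant} vectors, and $e_i$ denotes a standard basis vector. All dimensions are taken over $k$.

We use generic smoothness in the following form \cite[III, 10.4 and 10.5]{H}: in characteristic zero, a dominant morphism from a variety to a smooth variety is surjective on Zariski tangent spaces at a general point of the source. If the source is reducible, we apply this to a component that dominates.

\section{Projections With a Given Subscheme in a Fiber}\label{one}

The proof of Theorem \ref{main} uses one observation from algebra.

\begin{lemma}\label{generate}
Let $A$ be a $k$-algebra generated by $x_0,\dots,x_r$, and let $E\subset A^s$ be an $A$-submodule. If $x_je_i\in E+k^s$ for all $i$ and $j$, then $E+k^s=A^s$.
\end{lemma}

\begin{proof}
The subspace $E+k^s$ is stable under multiplication by each $x_j$, so it is an $A$-submodule. It contains every $e_i$.
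\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be the coordinate ring of $Y$, and set $d=\dim A$ and $\delta=\dim\Der_k(A,A)=\deg\T_Y$. Let $I\subset\M\times A^{r+1}$ be the set of pairs $(a,x)$ such that
\begin{enumerate}
\item[(i)] $F(x)=0$ for every form $F$ vanishing on $X$;
\item[(ii)] $ax\in k^{N+1}$;
\item[(iii)] $ax\ne0$, and the entries $x_0,\dots,x_r$ of $x$ generate the algebra $A$.
\end{enumerate}
The first two conditions are closed and the third is open. If $Y$ is embedded in a fiber of $\pi_a$, then some row $\ell$ of $a$ vanishes nowhere on $Y$, and the functions $x_j=(z_j/\ell)|_Y$ satisfy (i)--(iii). So $I\to\M$ is dominant. By generic smoothness we may fix a point $(a,x)\in I$ at which every $\dot a\in\M$ lifts to a tangent vector $(\dot a,\dot x)$ to $I$.

Differentiating (i) shows that $\dot x$ lies in the $A$-module
$$
T=\Big\{\xi\in A^{r+1}\ :\ \sum_j\frac{\partial F}{\partial z_j}(x)\,\xi_j=0\ \text{ for every form $F$ vanishing on $X$}\Big\}.
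$$
Since $ax$ is a nonzero constant, $x$ maps $Y$ into $C$ minus its vertex. Thus $T$ is the pullback to $Y$ of a tangent bundle of rank $n+1$, and $\dim T=(n+1)d$. Differentiating (ii) gives
\begin{equation}\label{leibniz}
\dot a\,x+a\,\dot x\in k^{N+1}.
\end{equation}
Taking for $\dot a$ the matrix whose only nonzero entry is a $1$ in position $(i,j)$, we get $x_je_i\in aT+k^{N+1}$. By Lemma \ref{generate},
\begin{equation}\label{onto}
aT+k^{N+1}=A^{N+1}.
\end{equation}

Now we count. If $D$ is a derivation of $A$, then applying $D$ to (i) and (ii) gives $Dx\in T$ and $a\,Dx=0$. By (iii), $Dx$ determines $D$. Hence $\dim aT\le(n+1)d-\delta$. Also $x\in T$ by Euler's formula, so the two summands in (\ref{onto}) share the nonzero vector $ax$. Therefore
$$
(N+1)d\le(n+1)d-\delta+N,
$$
which says that $cd+\delta\le n+c$.
\end{proof}

The proof used only that $Y$ lies in a fiber of $\pi_a$ for a Zariski dense set of $a$. So if $Y$ violates the inequality, then no fiber of a general projection contains it.

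\begin{proof}[Proof of Corollary \ref{corank}]
The first-order neighborhoods of the $q_i$ in the fiber form a subscheme
$$
Y=\coprod_i\Spec k[t_1,\dots,t_{d_i}]/(t_1,\dots,t_{d_i})^2 .
$$
A derivation of the $i$th factor is an arbitrary linear endomorphism of its maximal ideal, so $\deg Y=\sum(1+d_i)$ and $\deg\T_Y=\sum d_i^2$. Each such $Y$ that violates the inequality is absent from the fibers of a general projection. Only finitely many need to be excluded, since $d_i\le n$ and any $\lfloor n/c\rfloor+2$ points already give a violation.
\end{proof}

\section{Letting the Subscheme Vary}\label{families}

If $Y$ is allowed to move in a family, each parameter adds at most one generator to the module $T$. This gives \cite[Theorem 4.2]{BE2}.

\begin{theorem}
Let $U\to B$ be a finite flat morphism to a variety of dimension $m$. Suppose that a general projection $X\to\P^{n+c}$ has a fiber containing a copy of some $U_b$, where $b$ may depend on the projection. Then for some $b\in B$,
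$$
\Big(1-\frac mc\Big)\deg U_b+\frac1c\deg\T_{U_b}\le\frac nc+1 .
$$
\end{theorem}

\begin{proof}
Partition $B$ into finitely many smooth subvarieties, over each of which $\O_U$ is free with a basis containing $1$. One of them accounts for a dense set of projections, and we replace $B$ by it. The coordinate rings of the $U_b$ are now a single vector space of dimension $d$, with a fixed unit and a multiplication that depends regularly on $b$.

Let $I$ be the set of triples $(a,x,b)$ satisfying (i)--(iii) in the coordinate ring of $U_b$. As before, fix a point at which $I\to\M$ is surjective on tangent spaces, and define $A$, $T$ and $\delta$ at this point. Condition (ii) does not involve $b$, so every tangent vector $(\dot a,\dot x,\dot b)$ satisfies (\ref{leibniz}). The tangent vectors with $\dot b=0$ have $\dot x\in T$, and they form a subspace of codimension at most $m$. Hence all the $\dot x$ lie in a module
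$$
T'=T+A\xi_1+\dots+A\xi_m\subset A^{r+1},
$$
of dimension at most $(n+1+m)d$. Lemma \ref{generate} gives (\ref{onto}) with $T'$ in place of $T$, and the same count yields $(N+1)d\le(n+1+m)d-\delta+N$.
\end{proof}

\section{The Module Generated by a Family of Planes}\label{planes}

Beheshti and Eisenbud deduce both of the preceding theorems from a bound on a module of deformations. We did not need that bound, but it too follows from Lemma \ref{generate}.

Let $H$ be an irreducible locally closed subvariety of the Grassmannian of planes of codimension $N$ in $\P^r$. Suppose that $\Lambda\in H$ meets $X$ in a finite scheme $Z$, possibly empty. Tangent vectors to $H$ at $\Lambda$ are sections of the normal bundle $\mathcal N$ of $\Lambda$. Let $E\subset\mathcal N|_Z$ be the $\O_Z$-submodule generated by their restrictions, and set $Q=(\mathcal N|_Z)/E$.

\begin{theorem}[{\cite[Theorem 3.1]{BE2}}]
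If a general plane $\Sigma$ of codimension $N+1$ lies in some member of $H$, then $\deg Q\le N$ for general $\Lambda\in H$.
\end{theorem}

\begin{proof}
The pairs $\Sigma\subset\Lambda$ with $\Lambda\in H$ form a projective bundle over $H$ that dominates the Grassmannian of planes $\Sigma$. At a general pair this map is surjective on tangent spaces, and $\Sigma$ misses $X$. Write $\Lambda=\{g=0\}$ and $\Sigma=\{g=h=0\}$, where $g$ is a column of $N$ linear forms and $h$ is one more linear form. Since $h$ vanishes nowhere on $Z$, the scheme $Z$ is finite, and its coordinate ring $A$ is generated by the functions $x_j=z_j/h$.

Identify $\mathcal N|_Z$ with $A^N$ so that the first-order deformation $\{g+\epsilon w=0\}$ of $\Lambda$ restricts to $w/h$. For each $i$ and $j$, the deformation $\{g+\epsilon z_je_i=h=0\}$ of $\Sigma$ lies in some deformation $\{g+\epsilon w=0\}$ tangent to $H$. This means that the entries of $w-z_je_i$ are linear combinations of $h$ and the entries of $g$. Dividing by $h$ and restricting to $Z$ gives $x_je_i\in E+k^N$. By Lemma \ref{generate}, $k^N$ maps onto $Q$.
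\end{proof}

\begin{thebibliography}{9}

\bibitem{AO} A.~Alzati and G.~Ottaviani, The theorem of Mather on generic projections in the setting of algebraic geometry, Manuscripta Math. 74 (1992), 391--412.

\bibitem{BE1} R.~Beheshti and D.~Eisenbud, Fibers of generic projections, Compositio Math. 146 (2010), 435--456.

\bibitem{BE2} R.~Beheshti and D.~Eisenbud, Fibers of projections and submodules of deformations, in Current Developments in Algebraic Geometry, MSRI Publications 59, 2011. Theorem numbers refer to arXiv:0911.3924.

\bibitem{GP} L.~Gruson and C.~Peskine, On the smooth locus of aligned Hilbert schemes, the $k$-secant lemma and the general projection theorem, Duke Math. J. 162 (2013), 553--578.

\bibitem{H} R.~Hartshorne, Algebraic Geometry, Graduate Texts in Mathematics 52, Springer-Verlag, 1977.

\bibitem{Mather} J.~N.~Mather, Generic projections, Ann. of Math. (2) 98 (1973), 226--245.

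\bibitem{Ran} Z.~Ran, Unobstructedness of filling secants and the Gruson--Peskine general projection theorem, Duke Math. J. 164 (2015); arXiv:1302.0824.

\end{thebibliography}

\end{document}
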